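\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}

\title[Powers of generic almost complete intersections]{Powers of generic almost complete intersections and the fibers of a general projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $I\subset S=\bC[x_1,\ldots,x_n]$ be generated by $n+1$ general forms of degree $d\ge2$. Boij, Fr\"oberg and Lundqvist found the Hilbert series of $S/I^k$ for $n=2$ and $k\ge d-2$, and conjectured a formula for all $n$ and $k\ge d^{n-1}$. We show that, for every $d$, the conjecture is true if $n\le56$ and false if $n\ge57$. For $n\le 56$ the formula holds precisely when $k\ge d^{n-1}-2n+1$. The main step is to prove that every fiber of the map $\bP^{n-1}\to\bP^n$ given by the forms is linearly independent when $n\le56$.
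\end{abstract}

\maketitle

\section{Introduction}
Let $S=\bC[x_1,\ldots,x_n]$, $n\ge2$, and let $I=(f_1,\ldots,f_{n+1})$, where the $f_i$ are general forms of degree $d\ge2$. What is the Hilbert series of $S/I^k$? Stanley \cite{Stanley} gave the answer for $k=1$. Boij, Fr\"oberg and Lundqvist \cite[Conjecture 1]{BFL} predicted that for $k\ge d^{n-1}$ it is
\begin{equation}\label{series}
\sum_{i=0}^{dk-1}\binom{i+n-1}{n-1}t^i+\left(\binom{dk+n-1}{n-1}-\binom{k+n}{n}+\binom{k-d^{n-1}+n}{n}\right)t^{dk}.
\end{equation}
They proved this formula for $n=2$, $k\ge d-2$ and for $n=3$, $d=2$, and checked it by computer for $n=d=3$, $k\le40$. We settle the conjecture for all $n$ and $d$ in Theorem~\ref{main}. If $n\le56$, the series is \eqref{series} exactly when $k\ge d^{n-1}-2n+1$. If $n\ge57$, it differs from \eqref{series} for every $k$. A second conjecture in \cite{BFL}, on smaller powers, turns out to fail already for $n=3$ (Example~\ref{ex:small}).

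The forms define a finite map $\Phi\colon\bP^{n-1}\to\bP^n$, and Eisenbud and Harris \cite{EH} showed that the regularity of $I^k$ for $k\gg0$ is governed by the fibers of $\Phi$. By Mather's work \cite{Mather}, the fibers have length at most $n$ when $n\le15$. The results of Beheshti and Eisenbud \cite{BE} give this as long as all points have corank at most three, and hence for $n\le20$. In the other direction, Lazarsfeld \cite[Proposition 7.2.17]{Laz} found points of large corank, and it is observed in \cite{BE} that these give fibers of length at least $70$ for $n=57$. Our negative result is a refinement of that observation. For the positive result we must treat the coranks four, five and six, and we show that nothing goes wrong before Lazarsfeld's example appears.

We write $\lambda$ for length, and set $\binom ab=0$ whenever $a<b$. A finite scheme $Z\subset\bP^{n-1}$ with Hilbert function $h_Z$ is called \emph{independent} if $h_Z(1)$ equals its length, and \emph{dependent} otherwise. We often use that $h_Z$ increases strictly until it reaches the length.

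\section{Lengths of local almost complete intersections}
Let $O_e=\bC[[x_1,\ldots,x_e]]$, with maximal ideal $\fm$. For a tuple $g$ of elements of $O_e$, let $\lambda(g)$ be the colength of the ideal it generates. By Nakayama's lemma the condition $\lambda(g)\ge\ell$ only depends on $g$ modulo $\fm^\ell$, and it is closed. We count dimensions of sets of tuples modulo $\fm^\nu$, where $\nu$ is large. Let
\[
X_{e,\ell}=\{g=(g_0,\ldots,g_e) : g_i\in\fm^2,\ \lambda(g)\ge\ell\},
\]
and let $c(e,\ell)$ be its codimension in $(\fm^2)^{\oplus(e+1)}$. Our aim is the inequality
\begin{equation}\label{aim}
e(e+1)+c(e,\ell)\ge\ell-1\qquad\text{for }\ell\le57.
\end{equation}
It is trivial for $e\ge7$.

\begin{lm}\label{corank}
Let $e\le m$. Among the $(m+1)$-tuples in the maximal ideal of $O_m$, those with linear part of rank $m-e$ and with $\lambda(g)\ge\ell$ form a set of codimension $e(e+1)+c(e,\ell)$.
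\end{lm}

\begin{proof}
The rank condition has codimension $e(e+1)$, and we may then take the linear part to be $(0,\ldots,0,x_{e+1},\ldots,x_m)$. Fix the last $m-e$ entries. The quotient by them is isomorphic to $O_e$, and reduction of the first $e+1$ entries is a linear surjection onto $(\fm^2)^{\oplus(e+1)}$ that preserves the colength.
\end{proof}

\subsection{The case $e\le3$}
This case goes back to \cite{BE}. We need an equivariant version of it, which will also give the cases $e=4,5$.

Let $P=\bC[[u_1,u_2,u_3]]$, let $G\subset SL_3(\bC)$ be a finite diagonal group, and let $R=P^G$. Let $\theta\colon P\to P$ be the flat homomorphism $u_i\mapsto u_i^2$. For a $G$-stable ideal $\fa$ of finite colength, put
\[
\Psi(\fa)=\dim\,(P/\theta(\fa)P)^G.
\]
Put $W=\fm/\fm^2$. By flatness, a composition factor of $P/\fa$ with character $\chi$ contributes to $P/\theta(\fa)P$ the representation $P/(u_1^2,u_2^2,u_3^2)\otimes\chi^2\cong\bigwedge W\otimes\chi^2$. In particular, $\Psi(\fa)$ is an additive function of the representation $P/\fa$.

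For trivial $G$ the next lemma is due to Herzog \cite{Herzog}. The proof uses the second Adams operation, in the manner of Walker \cite{Walker}.

\begin{lm}\label{gor}
Let $C=P/K$ be an artinian Gorenstein ring, where $K$ is $G$-stable and $G$ acts trivially on the socle. Then $\Psi(K)=2\dim C^G+2\dim\Hom_P(K,C)^G$.
\end{lm}

\begin{proof}
Let $M$ be an equivariant module of finite length, with equivariant free resolution $\mathbb F$. The involution $\sigma(a\otimes b)=(-1)^{|a||b|}b\otimes a$ of $\mathbb F\otimes\mathbb F$ acts on $\Tor^P(M,M)$. Set
\[
\tau(M)=\sum_i(-1)^i\operatorname{tr}\bigl(\sigma\mid\Tor_i^P(M,M)^G\bigr).
\]
This is additive on short exact sequences, since $\sigma$ interchanges the two mixed terms, which therefore contribute trace zero. For $M=P/\fa$, the map $\sigma$ is an automorphism of the Tor algebra, equal to $1$ on $\Tor_0$ and to $-1$ on $\Tor_1$. So it acts as $(-1)^i$ on $\Tor_i(\chi,\chi)=\bigwedge^iW\otimes\chi^2$. We conclude that $\tau(P/\fa)=\Psi(\fa)$.

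Now let $T_i=\Tor_i^P(C,C)$, and let $\mathbb F$ be the minimal resolution of $C$. The products $\mathbb F_i\otimes\mathbb F_{3-i}\to\mathbb F_3$ are perfect pairings \cite[Theorem 1.5]{BuE}, and $C$ is self-injective. Hence $T_3\cong C$, and multiplication gives $T_2\cong\Hom_C(T_1,T_3)$. Since the socle and $\bigwedge^3W$ are trivial representations, $T_3\cong C\cong\Hom_\bC(C,\bC)$ equivariantly. As $T_1=K/K^2$, both $T_1^G$ and $T_2^G$ have dimension $\dim\Hom_P(K,C)^G$.

The $C$-linear involution $\sigma$ acts on $T_3$ by a sign $\epsilon$, and therefore on $T_2$ by $-\epsilon$. Thus
\[
\Psi(K)=(1-\epsilon)\bigl(\dim C^G+\dim\Hom_P(K,C)^G\bigr).
\]
The same formula holds for the trivial group, where the left side is $8\dim C>0$. So $\epsilon=-1$.
\end{proof}

\begin{lm}\label{three}
Suppose that $\Psi(\fa P)\ge8\lambda(R/\fa)$ for all ideals $\fa\subset R$ of finite colength. Then, for $\ell\ge1$, the set of $g\in R^4$ with $\lambda(R/gR)\ge\ell$ has codimension at least $\ell$. For trivial $G$ the hypothesis holds, and the codimension is at least $\ell+3$.
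\end{lm}

\begin{proof}
Let $X$ be a component of this set. Terms of high order are unrestricted on $X$, so $\dim P/gP$ has a finite constant value $L$ on a dense open subset. Take a general $g\in X$, and put $J=gP$ and $A=P/J$. The linear map $s\mapsto s\cdot g'$ from $(P/\fm^L)^4$ to $P/\fm^L$ has constant rank for $g'\in X$ near $g$. Hence the tangent space of $X$ lies in
\[
U=\{h\in R^4 : s\cdot h\in J\text{ for all }s\in P^4\text{ with }s\cdot g=0\}.
\]
We may assume that $\fb=(g_1,g_2,g_3)P$ is a complete intersection. Put $B=P/\fb$, $K=\fb:g_0$ and $C=P/K\cong J/\fb$. If $g_0\notin\fb$, then $C$ is Gorenstein with the same socle as $B$. This socle is spanned by the Jacobian determinant of $g_1,g_2,g_3$, which is invariant. Write $\alpha,\beta,\gamma$ for the dimensions of $A^G,B^G,C^G$, so that $\beta=\alpha+\gamma$ and $\alpha\ge\ell$.

Membership in $U$ only depends on $h$ modulo $\fb$, so we view $U$ as a subspace of $(B^G)^4$. For $k\in K$ write $kg_0+\sum_{i\ge1}s_ig_i=0$, where the $s_i$ are unique modulo $\fb$. For $h\in U$ define $\varphi_h(k)\in C$ by
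\[
kh_0+\sum_{i\ge1}s_ih_i\equiv\varphi_h(k)\,g_0\pmod\fb.
\]
This gives a linear map $U\to\Hom_P(K,C)^G$, and $\varphi_h(g_i)=-h_i$ for $i\ge1$. So if $\varphi_h=0$, then $h_1,h_2,h_3\in K$. If moreover $h_1=h_2=h_3=0$, then $h_0\in\fb:K=J$. The kernel thus has dimension at most $3(\beta-\gamma)+(\beta-\alpha)$. By Lemma~\ref{gor}, or trivially if $C=0$,
\[
\operatorname{codim}U\ge\alpha+3\gamma-\dim\Hom_P(K,C)^G=\alpha+4\gamma-\tfrac12\Psi(K).
\]
Since $R$ and $P$ are Cohen--Macaulay, a system of parameters of $R$ has $|G|$ times as large a colength in $P$ as in $R$. Applying this to $g_1,g_2,g_3$ and to their images under $\theta$, we get $\Psi(\fb)=8\beta$. Then $\Psi(K)=\Psi(\fb)-\Psi(J)\le8\gamma$, and $\operatorname{codim}U\ge\alpha\ge\ell$.

Finally let $G$ be trivial. The hypothesis holds with equality. Each $h\in U$ defines a homomorphism $\psi_h\colon J\to A$, $g_i\mapsto h_i$. Let $a$ be minimal with $\fm^a\subset J$. This number is constant on $X$ near $g$, so $\psi_h(\fm^a)=0$ when $h$ is tangent to $X$. If $\xi\ne0$ is a constant vector field, then $h=\xi(g)$ lies in $U$, and $\psi_h(\fm^a)$ contains the classes of all forms of degree $a-1$. So the tangent space has codimension at least three in $U$.
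\end{proof}

Tuples in the maximal ideal have codimension four in $P^4$. Hence Lemma~\ref{three} and Lemma~\ref{corank}, with $m=3$, give \eqref{aim} for $e\le3$.

\subsection{The cases $e=4$ and $e=5$}
The following rings are among the complete intersections of invariants described by Watanabe \cite{Watanabe}. The argument imitates Dutta's treatment of the Frobenius map on complete intersections \cite{Dutta}.

\begin{lm}\label{toric}
The rings $O_4/(x_1x_2-x_3^\nu)$ and $O_5/(x_1x_2-x_3^\nu,\,x_3x_4-x_5^\nu)$ are of the form $P^G$ and satisfy the hypothesis of Lemma~\ref{three}.
\end{lm}

\begin{proof}
In the first case take $G=\{\operatorname{diag}(a,a^{-1},1):a^\nu=1\}$, with invariants $u_1^\nu,u_2^\nu,u_1u_2,u_3$. In the second take $G=\{\operatorname{diag}(a,b,c):abc=a^{\nu^2}=c^\nu=1\}$, with invariants
\[
u_1^{\nu^2},\quad u_2^{\nu^2},\quad (u_1u_2)^\nu,\quad u_3^\nu,\quad u_1u_2u_3.
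\]
There are no further relations, because the monomials not divisible by $x_1x_2$ (nor by $x_3x_4$, in the second case) have distinct images.

The map $\theta$ lifts to the map $x_i\mapsto x_i^2$ of $O_e$, which is flat of degree $2^e$. Let $\tilde\fa\subset O_e$ be the preimage of $\fa$, and let $D=O_e/\theta(\tilde\fa)O_e$, of length $2^e\lambda(R/\fa)$. For each of the $e-3$ defining binomials $m-m'$ we have $(m-m')(m+m')=0$ in $D$. Hence $\lambda(D)$ is at most the sum, over the $2^{e-3}$ choices of signs, of the lengths of the quotients of $D$ by the binomials $m\pm m'$. Changing the signs of $x_1$ and $x_4$ preserves $D$ and permutes these quotients transitively. One of them is $R/\theta(\fa)R$, of length $\Psi(\fa P)$. So $2^e\lambda(R/\fa)\le2^{e-3}\Psi(\fa P)$.
\end{proof}

\begin{lm}\label{fourfive}
The inequality \eqref{aim} holds for $e=4$ and $e=5$.
\end{lm}

\begin{proof}
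Suppose that $X$ is a component of $X_{e,\ell}$ of codimension $c\le\ell-2-e(e+1)$. Then $c\le35$ if $e=4$, and $c\le25$ if $e=5$. The set $X$ is closed and stable under $GL_{e+1}\times GL_e$. So it is stable under all linear recombinations of the entries, under all linear substitutions of the variables, and under passing to quadratic parts.

The tuples whose quadratic parts are multiples of one square have codimension $42$ for $e=4$ and $80$ for $e=5$. Hence a quadric of rank at least two occurs, and $X$ contains a tuple of quadrics with $g_e=x_1x_2$.

For $e=5$ we claim that $X$ contains a tuple with the two entries $x_1x_2$ and $x_3x_4$. Let $X'$ be a component of the set of $5$-tuples of quadrics $q$ with $(q,x_1x_2)\in X$. It is a cone of dimension at least $75-25=50$. Let $\bar q$ be the restriction of $q$ to $x_1=x_2=0$. Scaling $x_1$ and $x_2$ shows that $(\bar q,x_1x_2)\in X$. If some combination of the $\bar q_i$ has rank at least two, the claim follows. Otherwise $\bar q$ always lies in the $7$-dimensional variety of tuples of multiples of one square. Then the cone $\{q\in X':\bar q=0\}$ has dimension at least $43$ in a vector space of dimension $45$. It meets the $10$-dimensional space $\langle x_1x_3,x_2x_4\rangle^{\oplus5}$ in dimension at least $8$. The tuples of rank at most one there have dimension $6$, so some $q\in X'$ spans $\langle x_1x_3,x_2x_4\rangle$. Permuting the variables gives the claim.

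Modulo $\fm^\nu$, the monomials $x_1x_2$ and $x_3x_4$ are the binomials of Lemma~\ref{toric}. So $X$ meets the affine space of tuples whose last $e-3$ entries are these binomials, and it does so in codimension at most $c$. The first four entries then run through a set of codimension at most $c+4(e+1)$ in $O_e^4$, and they generate ideals of colength at least $\ell$ in $R$. Lemma~\ref{three} gives $\ell\le c+4(e+1)$. This contradicts $\ell\ge c+2+e(e+1)$.
\end{proof}

\subsection{The case $e=6$}
Here only codimensions up to $13$ matter, and we can argue with the quadratic parts.

\begin{lm}\label{small}
Let $D$ be the quotient of a polynomial ring by a homogeneous ideal whose quadrics have no common zero. If $D_3\ne0$, then $\dim D_1\ge3$ and $\dim D_2\ge3$. Consequently, a subscheme of length at most $7$ of a finite intersection of quadrics imposes independent conditions on quadrics.
\end{lm}

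\begin{proof}
The algebra $D$ has a Gorenstein quotient with Hilbert function $(1,a,a,1)$. This is in turn a quotient of a complete intersection of $a$ quadrics in $a$ variables, which has socle degree $a$. So $a\ge3$. In particular $\dim D\ge8$, and the last statement follows by taking an artinian reduction.
\end{proof}

Let $g\in(\fm^2)^{\oplus7}$ generate an ideal $J\subset O_6$ of finite colength. In this subsection $S$ has six variables, and $Q=(q_0,\ldots,q_6)\subset S$ is generated by the quadratic parts. Blow up the closed point, let $E\cong\bP^5$ be the exceptional divisor, and write $\cO(j)=\cO(-jE)$. The $g_i$ are sections of $\cO(2)$. Their zero scheme $Z$ is supported on $E$, and $Z_0=Z\cap E$ is the scheme defined by $Q$.

\begin{lm}\label{bound}
Suppose that the $q_i$ have no linear syzygy, and that $Z_0$ is finite of length $w\le6$ and locally defined in $E$ by six equations. If $Z$ has length $z$, then $\lambda(g)\le44+w+z$.
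\end{lm}

\begin{proof}
Let $h_j=\dim(S/Q)_j$, so that $(h_0,\ldots,h_3)=(1,6,14,14)$. Consider the Koszul complex of $g$ on the blow-up, with terms $\cO(5-2i)^{\binom7i}$. Its homology has finite support, so its hypercohomology in degree zero is $H^0(\cO_Z(5))$. The sheaf $\cO(j)$ has only $H^0$ and $H^5$. We have $H^0(\cO(j))=\fm^j$ for $j\ge0$, while $H^5(\cO(j))$ is zero for $j\ge-5$ and dual to $O_6/\fm^{-j-5}$ for $j\le-6$. By the hypercohomology spectral sequence, the kernel of
\[
\fm^5/\fm^3J\longrightarrow H^0(\cO_Z(5))
\]
is a quotient of the cokernel of $H^5(\cO(-9))\to H^5(\cO(-7))^7$. The dual of the latter map is the map $(O_6/\fm^2)^7\to O_6/\fm^4$ given by $g$. It is injective, since the $q_i$ have no linear syzygy. Hence $\lambda(\fm^5/\fm^3J)\le z$, and
\[
\lambda(g)\le35+h_4+z.
\]
The same argument on $\bP^5$ gives $h_5\le w$.

It remains to prove $h_4\le9+w$. After a general change of generators, $q_2,\ldots,q_6$ define a finite complete intersection $\Gamma$, with Hilbert function $1,6,16,26,31,32$, and $\fb=(q_1,\ldots,q_6)$ defines $Z_0$. By the Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, the dimension of $((I_\Gamma:q_1)/I_\Gamma)_2$ is the failure of $Z_0$ to impose independent conditions on quadrics. This is zero by Lemma~\ref{small}. So $\dim(S/\fb)_4=31-16=15$, and clearly $\dim(S/\fb)_5\ge32-26=6$. For $C=S/(\fb:q_0)$ we obtain
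\[
\dim C_2=15-h_4,\qquad \dim C_3\ge6-w.
\]
If $\dim C_2\le5$, Green's restriction theorem \cite{Green} gives $\dim(C/xC)_2\le2$ for a general linear form $x$. Then $(C/xC)_3=0$ by Lemma~\ref{small}, and so $\dim C_2\ge\dim C_3$. In all cases $\dim C_2\ge6-w$.
\end{proof}

Let $\mu_e(w)$ be the least colength of a tuple in $(\fm^2)^{\oplus(e+1)}$ whose quadratic parts vanish at $w\le e$ given independent points of $\bP^{e-1}$. Define $\mu'_e$ in the same way, with a line in place of the points.

\begin{lm}\label{examples}
We have $\mu_6(w)\le43+2w$ for $0\le w\le6$, and $\mu_6'\le56$.
\end{lm}

\begin{proof}
We specialize $g_e$ to a product $l_1l_2$ of linear forms, as in \cite{Pukhlikov}, and take the other entries general. Then $\lambda(g)$ is at most the sum of the colengths of the restrictions to the two hyperplanes. Let the first hyperplane contain exactly $a$ of the points and the second exactly the other $b$. A quadric on $l_i=0$ through the points in that hyperplane extends to a quadric through all the points, by adding a multiple of $l_i$. So both restrictions are general, and
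\[
\mu_e(a+b)\le\mu_{e-1}(a)+\mu_{e-1}(b)\qquad(a,b\le e-1).
\]
If instead exactly one of the hyperplanes contains the line, we get $\mu'_e\le\mu'_{e-1}+\mu_{e-1}(1)$.

The ideals $(x,y)^2$, $(x^2,xy,y^3)$ and $(xy,x^3,y^3)$ give $\mu_2(w)\le3+w$, and hence $\mu_e(w)\le3\cdot2^{e-2}+w$. In particular $\mu_6(6)\le54$. Also $\mu_5(0)\le1+5+9+5=20$ by \cite{Stanley}. So $\mu_6(0)\le40$, and $\mu_6(w)\le20+(24+w)$ for $1\le w\le5$. Finally, $(x^3,y^3,x^2y+xy^2)$ gives $\mu_2'\le7$, whence $\mu_6'\le7+4+7+13+25=56$.
\end{proof}

\begin{lm}\label{six}
The inequality \eqref{aim} holds for $e=6$.
\end{lm}

\begin{proof}
Suppose that $X$ is a component of $X_{6,\ell}$ of codimension $c\le\ell-44\le13$, and let $g\in X$ be general.

Linear dependence of the $q_i$ has codimension $15$. A linear syzygy is a $7\times6$ matrix. Up to a scalar, those of rank $\rho$ depend on $\rho(13-\rho)-1$ parameters, and each imposes $56-\binom{8-\rho}3$ conditions on the $q_i$. For $\rho=2,\ldots,6$ the differences are $15,17,17,16,15$. Hence the $q_i$ have no linear syzygy.

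If $Z_0$ contains an irreducible curve other than a line, it contains a $5$-dimensional family of $5$-tuples of points imposing independent conditions on quadrics. This gives $c\ge35-25+5$, which is impossible. The tuples for which $Z_0$ contains a line form an irreducible closed set of codimension at least $21-8=13$. If $X$ lies in this set, it equals it, and $\ell=57$. This contradicts $\mu_6'\le56$. So $Z_0$ and $Z$ are finite, say of lengths $w\le z$.

At a point of $E$, the $1$-jets of the sections $g_i$ can be prescribed arbitrarily. So the existence of a point where $Z$ has embedding dimension at least three has codimension at least $7+3\cdot4-5=14$. Thus $Z$ is \emph{planar}, meaning that all its embedding dimensions are at most two.

The ideals of colength $k$ in $O_2$ form a variety of dimension $k-1$ \cite{Briancon}. A planar scheme at a point of a smooth $m$-fold is the graph of $m-2$ functions over such a scheme in a coordinate plane, so it depends on at most $(m-1)(k-1)$ parameters. Hence the planar subschemes $Y$ of length $k$ of the blow-up that are supported on $E$ depend on at most $5k$ parameters.

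If $Y\subset Z$ and $k\le7$, then $Y$ imposes independent conditions on $\fm^2$. Indeed, filter $\cO_Y(2)$ by the powers of the ideal of $E$. The quotients are sheaves $\cO_{Y_j}(2+j)$ with $Y_j\subset Y\cap E$, and $S_{2+j}$ surjects onto their sections by Lemma~\ref{small}. Taking $k=\min(z,7)$, we get $c\ge7k-5k$. So $z\le6$ and
\[
c\ge2z\ge2w.
\]
If $Z_0$ is supported at $r$ points, the same count inside $E$ gives
\[
c\ge7w-5r-4(w-r)=3w-r.
\]
In particular, no point of $Z_0$ has length $6$. An ideal of colength at most $5$ in $O_2$ has order at most two, and so at most three generators. Hence $Z_0$ is locally defined by six equations.

Lemma~\ref{bound} now gives $44+c\le\ell\le\lambda(g)\le44+w+z\le44+c$. Therefore $c=2w$ and $r=w$. The tuples whose quadratic parts vanish at $w$ points imposing independent conditions on quadrics form an irreducible set of codimension at least $2w$. So $X$ is its closure, and $\mu_6(w)\ge\ell=44+2w$. This contradicts Lemma~\ref{examples}.
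\end{proof}

\subsection{The general case}
We have now proved \eqref{aim} for all $e$. With Lemma~\ref{corank}, this gives the following.

\begin{tm}\label{local}
Let $m\ge1$ and $\ell\le57$. Among the $(m+1)$-tuples in the maximal ideal of $O_m$, those of colength at least $\ell$ form a set of codimension at least $\ell-1$.
\end{tm}

\section{Hilbert series of powers of generic ideals}
We return to $S=\bC[x_1,\ldots,x_n]$ and $\Phi\colon\bP^{n-1}\to\bP^n$. For $a\in S_d^n$, let $V(a)\subset\bP^{n-1}$ be its zero scheme.

\subsection{The case $n\le56$}
Forms of small degree do not have independent jets, so Theorem~\ref{local} does not apply to them directly. We get around this by comparing with forms of large degree.

\begin{lm}\label{independent}
If $n\le56$ and the $f_i$ are general of degree $d\ge2$, then all fibers of $\Phi$ are independent.
\end{lm}

\begin{proof}
The fiber over a given point of $\bP^n$ is $V(a)$, where $a$ is the image of $(f_i)$ under a linear surjection $S_d^{n+1}\to S_d^n$. So it suffices to show that the set $\mathcal B$ of all $a$ with $V(a)$ finite and dependent has codimension at least $n+1$.

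Let $\Fl_j(Y)$ be the projective scheme of flags $Z_1\subset\cdots\subset Z_j\subset Y$, with $Z_i$ of length $i$. Let $a\in\mathcal B$. For $j$ up to the length of $V(a)$, choose successively components $\mathcal C_j$ of $\Fl_j(V(a))$ such that $\mathcal C_j$ maps onto $\mathcal C_{j-1}$. Let $\ell$ be minimal such that $Z_\ell$ is dependent for all flags in $\mathcal C_\ell$. A general flag in $\mathcal C_\ell$ has $Z_{\ell-1}$ independent. So $h_{Z_\ell}(1)=\ell-1$, and hence $\ell\le n+1\le57$ and $h_{Z_\ell}(d)=\ell$.

Let $\mathcal I_{\ell,\delta}$ be the constructible set of pairs $(Z_\bullet,a)$ such that $V(a)$ is finite, $Z_\bullet$ is a point where $\Fl_\ell(V(a))$ has local dimension $\delta$, and $h_{Z_\ell}(1)=\ell-1$. We have seen that over each $a\in\mathcal B$ one of these finitely many sets has a fiber of dimension $\delta$. It is therefore enough to prove
\begin{equation}\label{count}
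\dim\mathcal I\le\dim S_d^n-(n+1)+\delta
\end{equation}
for every irreducible locally closed $\mathcal I\subset\mathcal I_{\ell,\delta}$ whose image $\mathcal H\subset\Fl_\ell(\bP^{n-1})$ is locally closed. Since $h_{Z_\ell}(d)=\ell$,
\begin{equation}\label{c1}
\dim\mathcal I\le\dim\mathcal H+\dim S_d^n-n\ell.
\end{equation}

Consider the vector bundle on $\mathcal H$ with fibers $H^0(\cO_{Z_\ell}(1))^n$, and its open subset $\mathcal E$ of tuples that embed $Z_\ell$ in $\bP^{n-1}$. Taking the image of the flag gives a map $\mathcal E\to\Fl_\ell(\bP^{n-1})$. Its image contains $\mathcal H$ and has irreducible closure $\mathcal H^+$. The preimage of $\mathcal H$ consists of tuples that do not span $H^0(\cO_{Z_\ell}(1))$, and these have codimension $n-\ell+1$. By the theorem on fiber dimensions,
\begin{equation}\label{c2}
\dim\mathcal H\le\dim\mathcal H^+-(n-\ell+1).
\end{equation}

Now take $D\gg0$. The pairs $(Z_\bullet,b)\in\mathcal H^+\times S_D^n$ with $Z_\ell\subset V(b)$ form a vector bundle $\mathcal I^+$ over $\mathcal H^+$, of rank $\dim S_D^n-n\ell$. Its image in $S_D^n$ has codimension at least $\ell$. Indeed, by Theorem~\ref{local}, having length at least $\ell_i\ge1$ at a given point imposes at least $n+\ell_i-1$ conditions on $b$. The point moves in $n-1$ dimensions, and for large $D$ the conditions at the various points of $Z_\ell$ are independent.

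Take $(Z_\bullet,a)\in\mathcal I$ and a linear form $x$ with no zero on $V(a)$. Then $(Z_\bullet,x^{D-d}a)\in\mathcal I^+$, and at this point the fiber of $\mathcal I^+\to S_D^n$ has dimension at most $\delta$. As $\mathcal I^+$ is irreducible, $\dim\mathcal I^+\le\dim S_D^n-\ell+\delta$. That is,
\[
\dim\mathcal H^+\le n\ell-\ell+\delta.
\]
Together with \eqref{c1} and \eqref{c2}, this gives \eqref{count}.
\end{proof}

For $k\gg0$, the vanishing in the next lemma is a special case of \cite{EH}. What we add is the exact threshold.

\begin{lm}\label{threshold}
Suppose that the $f_i$ have no common zero and that all fibers of $\Phi$ are independent. For $k\ge1$, we have $(S/I^k)_{dk+1}=0$ if and only if $k\ge d^{n-1}-2n+1$. If $k=d^{n-1}-2n\ge1$, then $(S/I^k)_{dk+1}$ has the same dimension as $\Sym^{n-1}((S/I)_{d+1})$.
\end{lm}

\begin{proof}
Let $T=\bC[y_1,\ldots,y_{n+1}]$ act on $M=\bigoplus_{k\ge0}S_{dk+1}$ through the $f_i$, and put $N=M/TS_1$. Then $N_k=(S/I^k)_{dk+1}$. The sheaf of $N$ is the cokernel of $S_1\otimes\cO_{\bP^n}\to\Phi_*\cO(1)$. This map is onto at every point because the fibers are independent, so $N$ has finite length.

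If $N_k=0$ for some $k\ge1$, then $S_{d(k+1)+1}=S_dS_{dk+1}$ lies in $I_dS_{dk+1}$, which lies in $I^{k+1}$. Thus $N_{k+1}=0$, and it is enough to find the top degree of $N$.

As a direct summand of $S$, the $T$-module $M$ is Cohen--Macaulay of dimension $n$, and its multiplicity is $d^{n-1}$. So it has a minimal resolution $0\to F_1\to F_0\to M\to0$, given by a square matrix whose determinant has degree $d^{n-1}$. Here $F_0=(T\otimes S_1)\oplus F'$, and the generators of $F'$ in degree $i\ge1$ correspond to a basis of $(S/I)_{di+1}$. The module $N$ is the cokernel of $F_1\to F'$.

If $(S/I)_{d+1}=0$, then $N=0$. In that case $\binom{n+d}{d+1}\le n(n+1)$, which forces $n=2$, $d\le4$ or $n\le4$, $d=2$. Then $d^{n-1}\le2n$, as required.

Otherwise $F'$ has generators in degree one. The ranks of $F_1$ and $F'$ differ by $n$, and the maximal minors of $F_1\to F'$ have the largest possible grade, $n+1$. Hence the Buchsbaum--Rim complex is a minimal resolution of $N$ \cite[Theorem A2.10]{Eisenbud}. It has length $n+1$, and its last term is
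\[
\det F_1\otimes(\det F')^*\otimes(\Sym^{n-1}F')^*\cong(\Sym^{n-1}F')^*(-d^{n-1}).
\]
The generators of highest degree lie in degree $d^{n-1}-(n-1)$ and correspond to a basis of $\Sym^{n-1}((S/I)_{d+1})$. Subtracting $n+1$, we find that the top degree of $N$ is $d^{n-1}-2n$, and that $N$ has the stated dimension there.
\end{proof}

\subsection{The case $n\ge57$}
We follow Lazarsfeld and Beheshti--Eisenbud in looking at points of large corank. For $n=70,71,72$ their length bound is not large enough, and a second order condition is needed.

\begin{lm}\label{long}
If $n\ge57$ and $f_1,\ldots,f_{n+1}$ are any forms of degree $d\ge2$ with no common zero, then $\Phi$ has a fiber of length greater than $n$.
\end{lm}

\begin{proof}
Choose $e\ge7$ with $e(e+1)<n\le(e+1)(e+2)$. Put $w=3$ if $n\in\{70,71,72\}$, and $w=0$ otherwise. Then
\begin{equation}\label{numbers}
e(e+1)+2w<n<\binom{e+1}4+w,
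\end{equation}
since $\binom84=70$, and $\binom{e+1}4>(e+1)(e+2)$ for $e\ge8$.

Consider pairs $(L,H)$ of a linear and a quadratic map $\bC^n\to\bC^{n+1}$. Let $\Sigma$ be the closure of the set of pairs such that $\dim\ker L=e$ and the induced quadratic map $\bar H\colon\ker L\to\operatorname{coker}L$ vanishes on $w$ independent vectors. This set is irreducible. For a general member, $\bar H$ consists of $e+1$ independent quadrics with finitely many common zeros in $\bP^{e-1}$. For $w=3$ this is shown by the example $x_1x_2,x_1x_3,x_2x_3,x_1x_4,x_4^2,\ldots,x_7^2$. So $\Sigma$ has codimension $e(e+1)+2w$.

Every pair $(0,H)$ lies in $\Sigma$. It is the limit of $(tL,H)$, where $L$ is chosen so that its kernel contains $w$ independent vectors $p_i$ and its image contains the $H(p_i)$. Now map $p\in\bC^n$ to the linear and quadratic terms of $f(p+x)-f(p)$, where $f=(f_1,\ldots,f_{n+1})$. The origin maps into $\Sigma$. By \eqref{numbers} the preimage of $\Sigma$ has positive dimension, so it contains a point $p\ne0$. The fiber of $f$ through $p$ is \'etale over the fiber of $\Phi$ through $[p]$, so their lengths at these points agree.

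It remains to show that a germ with $2$-jet in $\Sigma$ has colength at least $\binom{e+1}4+w$. By semicontinuity we may take the germ general. Its local algebra is then $O_e/J$, where $J$ has $e+1$ generators with quadratic parts $\bar H$. Let $\mathfrak n$ be generated by $\fm^6$ and the quintics vanishing at the $w$ points. It has colength $\binom{e+4}4+w$ and contains $\fm^3J$. So $(J+\mathfrak n)/\mathfrak n$ is a quotient of $(O_e/\fm^3)^{e+1}$, in which the $\binom{e+1}2$ Koszul relations are independent. Thus
\[
\lambda(O_e/J)\ge\binom{e+4}4+w-(e+1)\binom{e+2}2+\binom{e+1}2=\binom{e+1}4+w.\qedhere
\]
\end{proof}

\subsection{The general case}
We can now decide the conjecture.

\begin{tm}\label{main}
Let $n,d\ge2$ and $k\ge1$, and let $I\subset S$ be generated by $n+1$ forms of degree $d$.
\begin{enumerate}
\item If $n\le56$ and the forms are general, then the Hilbert series of $S/I^k$ is \eqref{series} if and only if $k\ge d^{n-1}-2n+1$.
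\item If $n\ge57$, then $(S/I^k)_{dk+1}\ne0$ for every $k$ and every choice of the forms.
\end{enumerate}
In particular, for every $d$, Conjecture 1 of \cite{BFL} holds if and only if $n\le56$.
\end{tm}

\begin{proof}
For general forms, the image of $\Phi$ is a hypersurface of degree $d^{n-1}$ \cite[Lemma 1]{BFL}. So $(I^k)_{dk}$ has dimension $\binom{k+n}n-\binom{k-d^{n-1}+n}n$, and \eqref{series} is correct through degree $dk$. It is therefore the Hilbert series exactly when $(S/I^k)_{dk+1}=0$. Part (1) follows from Lemmas~\ref{independent} and~\ref{threshold}.

Part (2) is clear if the forms have a common zero. Otherwise Lemma~\ref{long} gives a fiber $Z$ of length greater than $n$, so that $h_Z(dk+1)>h_Z(1)$. We may assume that $f_1,\ldots,f_n$ vanish on $Z$. The image of $(I^k)_{dk+1}$ in the coordinate ring of $Z$ is then $f_{n+1}^kS_1$, of dimension at most $h_Z(1)$. Hence $(I^k)_{dk+1}\ne S_{dk+1}$.
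\end{proof}

\begin{rmk}
Lemmas~\ref{independent} and~\ref{long} also show that a general projection to $\bP^{m+1}$ of a Veronese variety of dimension $m$ has all fibers of length at most $m+1$ if and only if $m\le55$.
\end{rmk}

For $k<d^{n-1}$, Conjecture 2 of \cite{BFL} states that $S/I^k$ has the same Hilbert series as the quotient by $\binom{k+n}n$ general forms of degree $dk$, provided that
\[
\binom{d+n-1}{n-1}\binom{k+n}n-(n+1)\binom{k+n}n+\binom{k+1+n}n-\binom{d(k+1)+n-1}{n-1}\ge0.
\]
The last part of Lemma~\ref{threshold} gives a counterexample.

\begin{ex}\label{ex:small}
Let $n=3$, $d=5$ and $k=19=d^{n-1}-2n$. The expression above equals $22800$. By \cite{Stanley} we have $\dim(S/I)_6=28-12=16$, so $\dim(S/I^{19})_{96}=\binom{17}2=136$. On the other hand, by Anick's theorem \cite{Anick}, the quotient by $\binom{22}3=1540$ general forms of degree $95$ has dimension $\binom{98}2-3\cdot1540=133$ in degree $96$.
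\end{ex}

\begin{rmk}
We do not determine the whole Hilbert series of $S/I^k$ when $k\le d^{n-1}-2n$ or when $n\ge57$.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{Anick} D. Anick, \emph{Thin algebras of embedding dimension three}, J. Algebra 100 (1986), 235--259.
\bibitem{BE} R. Beheshti and D. Eisenbud, \emph{Fibers of generic projections}, Compos. Math. 146 (2010), 435--456.
\bibitem{BFL} M. Boij, R. Fr\"oberg and S. Lundqvist, \emph{Powers of generic ideals and the weak Lefschetz property for powers of some monomial complete intersections}, J. Algebra 495 (2018), 1--14.
\bibitem{Briancon} J. Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\bC\{x,y\}$}, Invent. Math. 41 (1977), 45--89.
\bibitem{BuE} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.
\bibitem{Dutta} S. Dutta, \emph{Frobenius and multiplicities}, J. Algebra 85 (1983), 424--448.
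\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem{EGH} D. Eisenbud, M. Green and J. Harris, \emph{Cayley--Bacharach theorems and conjectures}, Bull. Amer. Math. Soc. 33 (1996), 295--324.
\bibitem{EH} D. Eisenbud and J. Harris, \emph{Powers of ideals and fibers of morphisms}, Math. Res. Lett. 17 (2010), 267--273.
\bibitem{Green} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.
\bibitem{Herzog} J. Herzog, \emph{Ein Cohen-Macaulay-Kriterium mit Anwendungen auf den Konormalenmodul und den Differentialmodul}, Math. Z. 163 (1978), 149--162.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.
\bibitem{Mather} J. Mather, \emph{Generic projections}, Ann. of Math. 98 (1973), 226--245.
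\bibitem{Pukhlikov} A. Pukhlikov, \emph{On the multiplicity of solutions of a system of algebraic equations}, Proc. Steklov Inst. Math. 276 (2012).
\bibitem{Stanley} R. Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.
\bibitem{Walker} M. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. 186 (2017), 641--646.
\bibitem{Watanabe} K. Watanabe, \emph{Invariant subrings which are complete intersections, I}, Nagoya Math. J. 77 (1980), 89--98.
\end{thebibliography}

\end{document}
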